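\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bdry}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Monotone operators on Asplund spaces are continuous
$\Gamma$-almost everywhere}
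\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Lindenstrauss and Preiss showed that a continuous convex function on a space
with separable dual is Fr\'echet differentiable outside a $\Gamma$-null set.
For monotone operators that are not subdifferentials, the corresponding
continuity statement appears to have remained open, even in Hilbert space.

We prove that every monotone operator on an Asplund space is single-valued
and norm-to-norm continuous at $\Gamma$-almost every point of its domain.
Neither separability, maximality nor interior points are needed. We also show
that this cannot be deduced from the Preiss--Zaj\'\i\v cek theorem on angle
small sets: every separable infinite-dimensional superreflexive space contains
an angle small $F_\sigma$ set whose complement is $\Gamma$-null.
\end{abstract}

\section{Introduction}

We work in a real Banach space $X$. The value of a functional $x^*\in X^*$ at
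$x\in X$ is written $\scal{x}{x^*}$, and $B_X$ and $U_X$ are the closed and
the open unit ball. A set-valued operator $A\colon X\To X^*$ has graph
$\gra A$, domain $\dom A$ and range $\ran A$, and $A(C):=\bigcup_{x\in C}Ax$.
It is \emph{monotone} if $\scal{y-z}{y^*-z^*}\geq0$ for all
$(y,y^*),(z,z^*)\in\gra A$. More generally, it is \emph{submonotone}
(strictly submonotone, in the language of \cite{Spi}) if for every
$x\in\dom A$ and $\eps>0$ there is $\delta>0$ such that
\[
\scal{y-z}{y^*-z^*}\geq-\eps\|y-z\|
\]
for all $(y,y^*),(z,z^*)\in\gra A$ with $y,z\in x+\delta U_X$.
For $x\in\dom A$ the \emph{oscillation} of $A$ at $x$ is
\[
\omega_A(x):=\inf_{\delta>0}\diam A(x+\delta U_X)\in[0,+\infty].
\]
We call $A$ \emph{continuous at $x$} if $\omega_A(x)=0$. This means that $Ax$
is a singleton and $A$ is norm-to-norm upper semicontinuous at $x$. We put
\[
\Delta(A):=\{x\in\dom A\mid\omega_A(x)>0\}.
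\]
If $f$ is a continuous convex function on an open convex set, then
$\Delta(\partial f)$ is the set where $f$ is not Fr\'echet differentiable. The
space $X$ is \emph{Asplund} if every such set has dense complement. This holds
when $X$ is reflexive and when $X^*$ is separable; see \cite{Ph}.

Two notions of smallness will be compared. Given $0<\alpha<1$, a set
$M\subseteq X$ is \emph{$\alpha$-cone meager} if for every $x\in M$ and
$\eps>0$ there are $z\in x+\eps U_X$ and a unit vector $e^*\in X^*$ such that
$M$ misses the cone
\[
\{y\in X\mid\scal{y-z}{e^*}>\alpha\|y-z\|\}.
\]
A set is \emph{angle small} if, for each $\alpha\in\left]0,1\right[$, it is a
countable union of $\alpha$-cone meager sets. Angle small sets are
$\sigma$-porous, and hence meager.

For the second notion, let $n\in\NN\cup\{\infty\}$. Let $Q_n:=[0,1]^n$, with
$Q_\infty:=[0,1]^{\NN}$, and let $\mu$ be the product Lebesgue measure on
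$Q_n$. The space $\Gamma_n(X)$ of \emph{surfaces} consists of the continuous
maps $\gamma\colon Q_n\to X$ with continuous partial derivatives $D_j\gamma$.
With the topology of uniform convergence of $\gamma$ and of each $D_j\gamma$,
it is completely metrizable. A Borel set $N\subseteq X$ is
\emph{$\Gamma_n$-null} if $\mu(\gamma^{-1}(N))=0$ for a residual set of
$\gamma\in\Gamma_n(X)$. Subsets of such sets are also called $\Gamma_n$-null,
and \emph{$\Gamma$-null} means $\Gamma_\infty$-null. These classes are
$\sigma$-ideals. In finite dimensions, the $\Gamma$-null sets are the Lebesgue
null sets. We refer to \cite{LP,LPT} for the theory.

Kenderov \cite{Ken} proved that a monotone operator on an Asplund space is
generically continuous in the interior of its domain. The classical
refinement of his theorem reads as follows.

\begin{theorem}[Preiss--Zaj\'\i\v cek]\label{t:PZ}
\emph{(See \cite{PZ} or \cite[Theorem~2.11]{Ph}.)}
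If $X^*$ is separable and $A\colon X\To X^*$ is monotone, then $\Delta(A)$ is
angle small.
\end{theorem}

For nonseparable versions see \cite{Z91,CRZ}. In finite dimensions $\Delta(A)$
is also Lebesgue null. Gaussian measures give no analogue of this in $\ell_2$,
where an equivalent norm can be Fr\'echet differentiable on a Gauss null set
only \cite{MM}. For subdifferentials, $\Gamma$-null sets do give one.

\begin{theorem}[Lindenstrauss--Preiss]\label{t:LP}
\emph{(See \cite[Section~3]{LP}.)}
If $X^*$ is separable and $f\colon X\to\RR$ is continuous and convex, then
$\Delta(\partial f)$ is $\Gamma$-null.
\end{theorem}

Ti\v ser and Zaj\'\i\v cek \cite{TZ} found a shorter proof of
Theorem~\ref{t:LP}. It has been extended to approximately convex functions
\cite{Z08,CRZ} and to saddle functions \cite{VZ}. All these results concern
derivatives of functions. A comparison of the two theorems raises two
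questions.
\begin{itemize}
\item[(Q1)] Is $\Delta(A)$ $\Gamma$-null for every monotone operator $A$ on an
Asplund space?
\item[(Q2)] Is every angle small set $\Gamma$-null?
\end{itemize}
When $X^*$ is separable, a positive answer to (Q2) implies one to (Q1). Both
answers are positive in those spaces with separable dual in which all porous
sets are $\Gamma$-null, such as $c_0$. That property fails in $\ell_p$ for
$1<p<\infty$; see \cite{LP}, which uses an example from \cite{PT}. To our
knowledge, neither question has been answered for $\ell_2$. Background on
these classes of sets can be found in \cite{Z05,Z07}.

We settle both questions. The answer to (Q1) is yes in every Asplund space,
also with $\Gamma_n$ in place of $\Gamma$ (Theorem~\ref{t:main}). The answer to
(Q2) is no in every separable infinite-dimensional superreflexive space
(Theorem~\ref{t:angle}).

The proof of Theorem~\ref{t:main} follows the general scheme of \cite{LP}: a
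derivative composed with a surface depends continuously on the surface at
typical surfaces, and this is contradicted by adding small bumps. In \cite{LP}
the effect of a bump is detected by integrating the derivative of a function.
A monotone operator has no such potential. We instead test it near the
midpoint of a segment against both endpoints (Lemma~\ref{l:mid}).

Section~\ref{s:aux} contains the results we quote and three lemmas. The two
theorems are proved in Section~\ref{s:main}. Section~\ref{s:more} gives
applications to submonotone operators, monotone inclusions and nearest points,
and ends with two problems.

\section{Auxiliary Results}\label{s:aux}

The first fact is the Debrunner--Flor lemma combined with Zorn's lemma.

\begin{fact}[Debrunner--Flor]\label{f:DF}
\emph{(See \cite{DF} or \cite[Lemma~1.7]{Ph2}.)}
Let $k>0$, and let $A\colon X\To X^*$ be monotone with
$\ran A\subseteq kB_{X^*}$. Then there is a monotone $T\colon X\To X^*$ with
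$\gra A\subseteq\gra T$, $\dom T=X$ and $\ran T\subseteq kB_{X^*}$.
\end{fact}

The Asplund property enters only through the next selection theorem.

\begin{fact}[Jayne--Rogers]\label{f:JR}
\emph{(See \cite{JR} or \cite[Section~I.4]{DGZ}.)}
Let $X$ be Asplund. Let $T\colon X\To X^*$ be norm-to-weak$^*$ upper
semicontinuous, with nonempty weak$^*$ compact values. Then $T$ has a
selection $\sigma\colon X\to X^*$ which is the pointwise norm limit of a
sequence of norm-to-norm continuous maps.
\end{fact}

For (Q2) we need two further facts. The first is Hardy's inequality on
$\RR^m$, applied to a Sobolev extension of $u$.

\begin{fact}[Hardy]\label{f:Hardy}
\emph{(See \cite[Chapter~1]{Maz}.)}
Let $1\leq q<m$, and let $R\subseteq\RR^m$ be a closed cube. There is $H>0$
such that, for all $u\in C^1(R)$ and $\tau\in R$,
\[
\int_R\frac{|u(t)|^q}{|t-\tau|^q}\,dt
\leq H\int_R\Big(|u(t)|^q+\sum_{j=1}^m|D_ju(t)|^q\Big)dt.
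\]
\end{fact}

\begin{fact}[James]\label{f:James}
\emph{(See \cite{Jam}.)}
For every normalized basic sequence $(v_i)$ in a superreflexive space there
are $s>1$ and $K>0$ such that
$\|\sum_i\lambda_iv_i\|\leq K(\sum_i|\lambda_i|^s)^{1/s}$ for all finitely
supported $(\lambda_i)$.
\end{fact}

Let $m\leq n$ be finite. We call $\gamma\in\Gamma_n(X)$ an
\emph{$m$-immersion} if $D_1\gamma(t),\dots,D_m\gamma(t)$ are linearly
independent for every $t\in Q_n$. The following observations are standard;
compare \cite[Section~2]{LP}.

\begin{lemma}\label{l:basic}
Let $n\in\NN\cup\{\infty\}$.
\begin{itemize}
\item[\rm(i)] The surfaces depending on finitely many coordinates are dense in
$\Gamma_n(X)$.
\item[\rm(ii)] If $E\subseteq X$ is closed, then
$\gamma\mapsto\mu(\gamma^{-1}(E))$ is upper semicontinuous on $\Gamma_n(X)$.
\item[\rm(iii)] No nonempty open subset of $X$ is $\Gamma_n$-null.
\item[\rm(iv)] If $\dim X=\infty$ and $m\leq n$ is finite, then the
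$m$-immersions form a dense open subset of $\Gamma_n(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Only $n=\infty$ matters. By uniform continuity of $\gamma$ and of each
$D_j\gamma$, the surfaces $t\mapsto\gamma(t_1,\dots,t_m,0,0,\dots)$ converge
to $\gamma$ as $m\to\infty$.

(ii): If $\gamma_k\to\gamma$, then
$\limsup_k1_E(\gamma_k(t))\leq1_E(\gamma(t))$ for all $t$. Apply Fatou's lemma.

(iii): The surfaces with range in a given nonempty open set form a nonempty
open subset of $\Gamma_n(X)$.

(iv): By compactness, $\gamma$ is an $m$-immersion if and only if
$\|\sum_{j\leq m}\lambda_jD_j\gamma(t)\|$ has a positive minimum over
$t\in Q_n$ and $|\lambda|=1$. This is an open condition. Now let $\gamma$ be
arbitrary. The linear span $Y$ of $\bigcup_{j\leq m}D_j\gamma(Q_n)$ is
$\sigma$-compact, so it has infinite codimension by Baire's theorem. Choose
$v_1,\dots,v_m$ linearly independent modulo $Y$. Then
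$t\mapsto\gamma(t)+\eta\sum_{j\leq m}t_jv_j$ is an $m$-immersion for every
$\eta>0$.
\end{proof}

In the next two lemmas, $\sigma\colon X\to B_{X^*}$ is a pointwise norm limit
of continuous maps $\sigma_k\colon X\to X^*$. Composing with the radial
retraction onto $B_{X^*}$, we may assume that $\|\sigma_k\|\leq1$. The
composition of $\sigma$ with a continuous map on a compact metric space is
bounded and strongly measurable. So we can define
\begin{equation}\label{e:Sigma}
\Sigma\colon\Gamma_n(X)\to L^1(\mu;X^*)\colon\gamma\mapsto\sigma\circ\gamma.
\end{equation}

\begin{lemma}\label{l:osc}
Let $\delta>0$. Every nonempty open set $V\subseteq\Gamma_n(X)$ contains a
nonempty open set $W$ such that $\diam\Sigma(W)\leq\delta$.
\end{lemma}

\begin{proof}
Put $\Sigma_k(\gamma):=\sigma_k\circ\gamma$. By dominated convergence, each
$\Sigma_k$ is continuous and $\Sigma_k\to\Sigma$ pointwise. Hence the closed
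sets
\[
F_k:=\{\gamma\mid\|\Sigma_i(\gamma)-\Sigma_k(\gamma)\|_1\leq\delta/3
\text{ for all }i\geq k\}
\]
cover $\Gamma_n(X)$. By Baire's theorem, some $F_k$ contains a nonempty open
set $W\subseteq V$. On $W$ we have
$\|\Sigma(\gamma)-\Sigma_k(\gamma)\|_1\leq\delta/3$. Shrink $W$ so that
$\diam\Sigma_k(W)\leq\delta/3$.
\end{proof}

The last lemma is the heart of the proof. For $m\in\NN$ put $J:=[-1,1]^m$, and
let $\nu$ be Lebesgue measure on $J$, normalized so that $\nu(J)=1$. Fix
$\varphi\in C^1(\RR^m)$, supported in the interior of $J$, with
\begin{equation}\label{e:bump}
0\leq\varphi\leq1\quad\text{and}\quad\int_J\varphi\,d\nu\geq\tfrac12.
\end{equation}

\begin{lemma}[Midpoint test]\label{l:mid}
Let $T\colon X\To X^*$ be submonotone with $\ran T\subseteq B_{X^*}$, and
suppose that $\sigma(x)\in Tx$ for every $x\in X$. Let $\gamma\in\Gamma_m(X)$
and $\eps,\eta>0$. Let $t\in\left]0,1\right[^m$ be a Lebesgue point of
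$p:=\sigma\circ\gamma$ such that $\omega_T(\gamma(t))\geq\eps$. Then for every
sufficiently small $r>0$ there is a unit vector $e\in X$ with
\begin{equation}\label{e:mid}
\int_J\big\|\sigma\big(\gamma(t+rh)+\eta r\varphi(h)e\big)-p(t+rh)\big\|\,
d\nu(h)\geq\frac{\eps}{13}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x:=\gamma(t)$, $x^*:=p(t)$ and $L:=\gamma'(t)\colon\RR^m\to X$. Let
$r>0$ be so small that $t+2rJ\subseteq\left]0,1\right[^m$. Since
$\diam T(x+r^2U_X)\geq\eps$, there are $(a,a^*)\in\gra T$ and a unit vector
$e\in X$, all depending on $r$, such that
\begin{equation}\label{e:a}
\|a-x\|<r^2\quad\text{and}\quad\scal{e}{a^*-x^*}>\frac{\eps}{3}.
\end{equation}
For $h\in J$ define
\[
y_h:=\gamma(t+rh)+\eta r\varphi(h)e,\qquad w_h:=\gamma(t+2rh),\qquad
y_h^*:=\sigma(y_h),\qquad w_h^*:=\sigma(w_h).
\]
Thus $y_h$ is, up to a small error, the midpoint of $[a,w_h]$ displaced in the
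direction $e$. Below, $\eta$ is fixed and $r\downarrow0$. All error terms are
uniform in $h$ and in the choice of $a$, $a^*$ and $e$. Differentiability of
$\gamma$ at $t$ gives
\begin{equation}\label{e:exp}
y_h-a=r\big(Lh+\eta\varphi(h)e\big)+o(r),\qquad
y_h-w_h=r\big({-Lh}+\eta\varphi(h)e\big)+o(r).
\end{equation}
The points $a$, $y_h$ and $w_h$ lie within distance $O(r)$ of $x$. Hence
submonotonicity yields
\[
\scal{y_h-a}{y_h^*-a^*}+\scal{y_h-w_h}{y_h^*-w_h^*}\geq-o(r).
\]
Insert \eqref{e:exp} and divide by $r$, recalling that the functionals lie in
$B_{X^*}$. The two terms $\pm\scal{Lh}{y_h^*}$ cancel, and we obtain
\begin{equation}\label{e:three}
\eta\varphi(h)\scal{e}{2y_h^*-a^*-w_h^*}+\scal{Lh}{w_h^*-a^*}\geq-o(1).
\end{equation}

We integrate \eqref{e:three} over $J$. As $t$ is a Lebesgue point of $p$,
\begin{equation}\label{e:leb}
\int_J\|p(t+rh)-x^*\|\,d\nu(h)\to0\quad\text{and}\quad
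\int_J\|w_h^*-x^*\|\,d\nu(h)\to0.
\end{equation}
So $w_h^*$ may be replaced by $x^*$ at a cost of $o(1)$. Moreover,
\[
\int_J\scal{Lh}{x^*-a^*}\,d\nu(h)=0,
\]
because the integrand is linear in $h$ and $J=-J$. After division by $\eta$ we
are left with
\[
2\int_J\varphi(h)\scal{e}{y_h^*-x^*}\,d\nu(h)
\geq\scal{e}{a^*-x^*}\int_J\varphi\,d\nu-o(1)\geq\frac{\eps}{6}-o(1),
\]
where we used \eqref{e:bump} and \eqref{e:a}. Hence
$\int_J\|y_h^*-x^*\|\,d\nu(h)\geq\eps/12-o(1)$. Together with \eqref{e:leb},
this gives \eqref{e:mid} for all small $r$.
\end{proof}

\begin{remark}
The bound in \eqref{e:mid} depends neither on the slope $\eta$ of the bump nor
on the dimension $m$. Testing $y_h$ against $a$ alone leaves the uncontrolled
term $\scal{Lh}{y_h^*}$, and gives only a bound of order $\eta\eps$.
\end{remark}

\section{Main Results}\label{s:main}

We begin with bounded operators that are defined everywhere.

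\begin{proposition}\label{p:bounded}
Let $X$ be Asplund, and let $T\colon X\To X^*$ be submonotone with $\dom T=X$
and bounded range. Then $\Delta(T)$ is $\Gamma_n$-null for every
$n\in\NN\cup\{\infty\}$.
\end{proposition}

\begin{proof}
By scaling we may assume that $\ran T\subseteq B_{X^*}$. Replace $\gra T$ by
its closure in $X\times(B_{X^*},\mathrm{weak}^*)$. This can only enlarge
$\Delta(T)$. It preserves submonotonicity, since the pairing is continuous on
that product. Now $T$ is norm-to-weak$^*$ upper semicontinuous with nonempty
weak$^*$ compact values. Let $\sigma$ be a selection given by Fact~\ref{f:JR},
and define $\Sigma$ by \eqref{e:Sigma}.

Fix $\eps,\theta>0$. The function $\omega_T$ is upper semicontinuous, so
\[
E_\eps:=\{x\in X\mid\omega_T(x)\geq\eps\}
\]
is closed. By Lemma~\ref{l:basic}(ii), the set
\[
\mathcal O_{\eps,\theta}:=
\{\gamma\in\Gamma_n(X)\mid\mu(\gamma^{-1}(E_\eps))<\theta\}
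\]
is open. We show that it is dense.

Let $V\subseteq\Gamma_n(X)$ be nonempty and open. By Lemma~\ref{l:osc} there
is a nonempty open $W\subseteq V$ with
\begin{equation}\label{e:W}
\diam\Sigma(W)\leq\frac{\eps\theta}{27}.
\end{equation}
By Lemma~\ref{l:basic}(i), some $\gamma\in W$ depends only on the first $m$
coordinates, where $m\leq n$ is finite. We regard it as an element of
$\Gamma_m(X)$, and take $J$ and $\varphi$ as in \eqref{e:bump}. Choose
$\eta>0$ so small that $\gamma+g\in W$ whenever $g\in\Gamma_m(X)$ satisfies
\begin{equation}\label{e:g}
\sup\|g\|\leq\eta\quad\text{and}\quad
\sup\|D_jg\|\leq\eta\sup|D_j\varphi|\quad(1\leq j\leq m).
\end{equation}

Let $F$ be the set of Lebesgue points $t\in\left]0,1\right[^m$ of
$\sigma\circ\gamma$ with $\gamma(t)\in E_\eps$. Lebesgue's differentiation
theorem for Bochner integrable functions gives
$\mu(F)=\mu(\gamma^{-1}(E_\eps))$. Consider the cubes
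$t+rJ\subseteq\left]0,1\right[^m$ with $t\in F$ and $0<r\leq1$ for which
\eqref{e:mid} holds with some unit vector $e$. By Lemma~\ref{l:mid} they form
a Vitali cover of $F$. Hence there are finitely many pairwise disjoint such
cubes $R_k=t_k+r_kJ$, with corresponding unit vectors $e_k$, such that
$\sum_k\mu(R_k)\geq\mu(F)/2$. Define
\[
g(s):=\eta\sum_kr_k\,\varphi\Big(\frac{s-t_k}{r_k}\Big)e_k,\qquad s\in Q_m.
\]
The summands have disjoint supports, so $g$ satisfies \eqref{e:g} and
$\gamma+g\in W$. By \eqref{e:W}, and by \eqref{e:mid} on each $R_k$,
\[
\frac{\eps\theta}{27}\geq\|\Sigma(\gamma+g)-\Sigma(\gamma)\|_1
\geq\frac{\eps}{13}\sum_k\mu(R_k)\geq\frac{\eps}{26}\,\mu(F).
\]
Therefore $\mu(F)<\theta$, that is, $\gamma\in V\cap\mathcal O_{\eps,\theta}$.

It follows that $\bigcap_{j,k\in\NN}\mathcal O_{1/j,1/k}$ is residual. Every
$\gamma$ in this intersection satisfies $\mu(\gamma^{-1}(\Delta(T)))=0$,
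because $\Delta(T)=\bigcup_jE_{1/j}$.
\end{proof}

We can now answer (Q1). The convex sets used to deal with unbounded operators
are modelled on the proof of local boundedness in \cite{BF}.

\begin{theorem}[Almost everywhere continuity]\label{t:main}
Let $X$ be an Asplund space, and let $A\colon X\To X^*$ be monotone. Then
$\Delta(A)$ is $\Gamma$-null, and it is $\Gamma_n$-null for every $n\in\NN$.
\end{theorem}

\begin{proof}
We cover $\Delta(A)$ by countably many sets to which
Proposition~\ref{p:bounded} applies. For $k\in\NN$, Fact~\ref{f:DF} provides a
monotone operator $T_k$ with $\dom T_k=X$, $\ran T_k\subseteq kB_{X^*}$ and
\begin{equation}\label{e:Tk}
Ax\cap kB_{X^*}\subseteq T_kx\qquad\text{for all }x\in X.
\end{equation}
Next, consider the closed convex sets
\[
C_k:=\{x\in X\mid\scal{x-a}{a^*}\leq k(k+\|a\|)
\text{ for all }(a,a^*)\in\gra A\}.
\]
Let $P_k:=\partial d_{C_k}$ be the subdifferential of the distance to $C_k$ if
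$C_k\neq\varnothing$, and let $P_k:=0$ otherwise. Each $P_k$ is monotone, with
domain $X$ and range in $B_{X^*}$. By Proposition~\ref{p:bounded} it suffices
to prove that
\begin{equation}\label{e:cover}
\Delta(A)\subseteq\bigcup_{k\in\NN}\big(\Delta(T_k)\cup\Delta(P_k)\big).
\end{equation}

Let $x\in\Delta(A)$ and $x^*\in Ax$, and take an integer
$k\geq\max\{1,\|x\|,\|x^*\|\}$. For $(a,a^*)\in\gra A$, monotonicity gives
\[
\scal{x-a}{a^*}\leq\scal{x-a}{x^*}\leq k(k+\|a\|).
\]
Hence $x\in C_k$, and there are two possibilities.

\emph{Case 1}: $x\in\bd C_k$. If $y\notin C_k$ and $y^*\in P_ky$, then
\[
0<d_{C_k}(y)\leq\scal{y-c}{y^*}\leq\|y-c\|\,\|y^*\|
\quad\text{for all }c\in C_k,
\]
so $\|y^*\|\geq1$. There are such points $y$ arbitrarily close to $x$, while
$0\in P_kx$. Thus $x\in\Delta(P_k)$.

\emph{Case 2}: $x\in\inte C_k$. Choose $\delta>0$ with
$x+2\delta B_X\subseteq C_k$. If $(a,a^*)\in\gra A$ and $\|a-x\|\leq\delta$,
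then $a+\delta B_X\subseteq C_k$, and therefore
\[
\delta\|a^*\|\leq k(k+\|a\|)\leq k(k+\|x\|+\delta).
\]
So $A(x+\delta B_X)\subseteq lB_{X^*}$ for some $l\in\NN$. By \eqref{e:Tk},
$\omega_{T_l}(x)\geq\omega_A(x)>0$. Thus $x\in\Delta(T_l)$.

This proves \eqref{e:cover}.
\end{proof}

\begin{remark}
Theorem~\ref{t:LP} is the case $A=\partial f$ of Theorem~\ref{t:main}. It was
not used in the proof.
\end{remark}

We turn to (Q2). The first porous sets that fail to be $\Gamma$-null come from
\cite{PT}, and the role played by the dimension of the surfaces in problems on
porosity is a theme of \cite{LPT}. Here the holes have to be cones that are
almost half-spaces. We control them by Hardy's inequality.

\begin{theorem}[A large angle small set]\label{t:angle}
Let $X$ be separable and $1\leq q<\infty$. Suppose that there are unit vectors
$e_i^*\in X^*$ $(i\in\NN)$ and $K>0$ such that
\begin{equation}\label{e:q}
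\sum_{i\in\NN}|\scal{x}{e_i^*}|^q\leq K\|x\|^q\qquad\text{for all }x\in X.
\end{equation}
Then there is an angle small $F_\sigma$ set $S\subseteq X$ such that
$X\setminus S$ is $\Gamma$-null, and is $\Gamma_n$-null for every integer
$n>q$.

The hypothesis holds, for some $q$, in every separable infinite-dimensional
superreflexive space.
\end{theorem}

\begin{proof}
By \eqref{e:q}, the sequence $(e_i^*)$ is weak$^*$ null; in particular,
$\dim X=\infty$. Let $(z_i)$ be a dense sequence in $X$. Every tail of it is
also dense. After passing to a subsequence of $(e_i^*)$, we may assume that
\begin{equation}\label{e:zi}
|\scal{z_i}{e_i^*}|\leq2^{-i}\qquad\text{for all }i\in\NN.
\end{equation}
Define
\[
\theta_i(x):=\frac{|\scal{x-z_i}{e_i^*}|}{\|x-z_i\|}\quad(x\neq z_i),\qquad
\theta_i(z_i):=0,\qquad\Phi:=\sum_{i\in\NN}\theta_i^q,
\]
and put $S:=\{x\in X\mid\Phi(x)<\infty\}$. Each $\theta_i$ is nonnegative and
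lower semicontinuous. Hence $\Phi$ is lower semicontinuous and $S$ is an
$F_\sigma$ set.

We first check that $S$ is angle small. For $0<\alpha<1$ and $k\in\NN$ let
\begin{equation}\label{e:Sak}
S_{\alpha,k}:=\{x\in S\mid\theta_i(x)\leq\alpha\text{ for all }i\geq k\}.
\end{equation}
Since $\theta_i(x)\to0$ for $x\in S$, we have $S=\bigcup_kS_{\alpha,k}$. For
$i\geq k$, the set $S_{\alpha,k}$ misses the cone
$\{y\mid\scal{y-z_i}{e_i^*}>\alpha\|y-z_i\|\}$. The vertices $z_i$, $i\geq k$,
are dense in $X$. Thus $S_{\alpha,k}$ is $\alpha$-cone meager.

Next, let $m>q$ be an integer. We claim that
\begin{equation}\label{e:claim}
\int_{Q_m}\Phi(\gamma(t))\,dt<\infty\qquad
\text{for every $m$-immersion }\gamma\in\Gamma_m(X).
\end{equation}
There is $c>0$ with $\|\gamma'(t)h\|\geq2c|h|$ for all $t\in Q_m$ and
$h\in\RR^m$. Divide $Q_m$ into finitely many closed cubes, on each of which
$\gamma'$ varies by at most $c$ in operator norm. Let $R$ be one of them. Then
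\[
\|\gamma(t)-\gamma(s)\|\geq c|t-s|\qquad\text{for all }s,t\in R.
\]
Let $\tau_i$ minimize $\|\gamma(\cdot)-z_i\|$ over $R$. For $t\in R$,
\[
c|t-\tau_i|\leq\|\gamma(t)-z_i\|+\|\gamma(\tau_i)-z_i\|\leq2\|\gamma(t)-z_i\|.
\]
Apply Fact~\ref{f:Hardy} to $u_i(t):=\scal{\gamma(t)-z_i}{e_i^*}$. We get
\begin{equation}\label{e:H}
\int_R\theta_i(\gamma(t))^q\,dt
\leq\Big(\frac2c\Big)^q\int_R\frac{|u_i(t)|^q}{|t-\tau_i|^q}\,dt
\leq\Big(\frac2c\Big)^qH\int_R\Big(|u_i|^q+\sum_{j=1}^m|D_ju_i|^q\Big)dt,
\end{equation}
with $H$ independent of $i$. By \eqref{e:q} and \eqref{e:zi},
\[
\sum_i|u_i(t)|^q\leq2^q\big(K\|\gamma(t)\|^q+1\big)\quad\text{and}\quad
\sum_i|D_ju_i(t)|^q\leq K\|D_j\gamma(t)\|^q.
\]
Both bounds are continuous in $t$. Summing \eqref{e:H} over $i$ and over the
cubes $R$ proves \eqref{e:claim}.

Now let $n\in\NN\cup\{\infty\}$ with $n>q$, and choose an integer $m$ with
$q<m\leq n$. Let $\gamma\in\Gamma_n(X)$ be an $m$-immersion. Fixing the
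coordinates after the first $m$ gives an $m$-immersion in $\Gamma_m(X)$. By
\eqref{e:claim} and Fubini's theorem, $\gamma(t)\in S$ for $\mu$-almost every
$t\in Q_n$. By Lemma~\ref{l:basic}(iv), $X\setminus S$ is $\Gamma_n$-null.

Finally, let $X$ be superreflexive and infinite-dimensional. Then so is $X^*$.
Take a normalized basic sequence $(e_i^*)$ in $X^*$ and apply
Fact~\ref{f:James}. Duality between $\ell_s$ and $\ell_q$, where $1/s+1/q=1$,
gives \eqref{e:q}.
\end{proof}

\begin{remark}
In $\ell_2$ we may take $q=2$. Then $S$ contains almost every point of
\emph{every} immersed $C^1$ surface of dimension three. The dimension cannot
be lowered, since $\sigma$-porous subsets of $\ell_2$ are $\Gamma_1$-null and
$\Gamma_2$-null; see \cite[Chapter~10]{LPT}.
\end{remark}

The two theorems together show that Theorem~\ref{t:PZ} has no converse, even
for closed sets.

\begin{corollary}\label{c:noconverse}
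Every separable infinite-dimensional superreflexive space $X$ contains a
closed angle small set $M$ that is not $\Gamma$-null. In particular, $M$ is
not contained in $\bigcup_k\Delta(A_k)$ for any sequence of monotone operators
$A_k\colon X\To X^*$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:basic}(iii), the set $S$ of Theorem~\ref{t:angle} is not
$\Gamma$-null. As $S$ is $F_\sigma$, some closed set $M\subseteq S$ is not
$\Gamma$-null. Now apply Theorem~\ref{t:main}.
\end{proof}

\section{Further Consequences}\label{s:more}

The assumption on the space in Theorem~\ref{t:main} is necessary.

\begin{corollary}
Let $n\in\NN\cup\{\infty\}$. Then $X$ is Asplund if and only if $\Delta(A)$ is
$\Gamma_n$-null for every monotone operator $A\colon X\To X^*$.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{t:main}. For the other, take $A=\partial f$,
where $f$ is continuous and convex on an open convex set. By
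Lemma~\ref{l:basic}(iii), $f$ is Fr\'echet differentiable on a dense set.
\end{proof}

Monotonicity can be weakened when the domain is open.

\begin{corollary}
Let $X$ be Asplund. Let $A\colon X\To X^*$ be submonotone, with open domain,
and locally bounded on its domain. Then $\Delta(A)$ is $\Gamma_n$-null for
every $n\in\NN\cup\{\infty\}$.
\end{corollary}

\begin{proof}
The open sets $G_k:=\inte\{x\in\dom A\mid Ax\subseteq kB_{X^*}\}$ cover
$\dom A$. Put $\psi_k:=\min\{1,d_{X\setminus G_k}\}$, with
$d_\varnothing:=+\infty$. Define $T_kx:=\psi_k(x)Ax$ for $x\in G_k$, and
$T_kx:=\{0\}$ otherwise. At points outside $G_k$ the operator $T_k$ is
continuous, and so satisfies the submonotonicity condition there. For
$y,z\in G_k$, $y^*\in Ay$ and $z^*\in Az$,
\[
\scal{y-z}{\psi_k(y)y^*-\psi_k(z)z^*}
\geq\psi_k(y)\scal{y-z}{y^*-z^*}-k\|y-z\|^2.
\]
Hence $T_k$ is submonotone. On $G_k$ we have $\omega_{T_k}=\psi_k\,\omega_A$
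and $\psi_k>0$. Thus $\Delta(A)\subseteq\bigcup_k\Delta(T_k)$, and
Proposition~\ref{p:bounded} applies.
\end{proof}

The main use of $\Gamma$-null sets is that they allow theorems of different
kinds to be applied at the same point.

\begin{corollary}\label{c:common}
Let $X^*$ be separable. For $k\in\NN$, let $A_k\colon X\To X^*$ be monotone
with $\dom A_k=X$, and let $f_k$ be a Lipschitz map from $X$ into a Banach
space with the Radon--Nikod\'ym property. Then there is a dense set of points
at which every $A_k$ is continuous and every $f_k$ is G\^ateaux
differentiable.
\end{corollary}

\begin{proof}
Each $f_k$ is G\^ateaux differentiable outside a $\Gamma$-null set by
\cite[Theorem~2.5]{LP}. Combine this with Theorem~\ref{t:main} and
Lemma~\ref{l:basic}(iii).
\end{proof}

Passing to inverses gives a well-posedness result for monotone inclusions.

\begin{corollary}\label{c:wellposed}
Let $X$ be reflexive, and let $A\colon X\To X^*$ be monotone. There is a
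$\Gamma$-null set $N\subseteq X^*$ with the following property. For every
$x^*\in\ran A\setminus N$, the inclusion $x^*\in Ax$ has exactly one solution
$x$, and $\|x_k-x\|\to0$ whenever $x_k^*\in Ax_k$ and $\|x_k^*-x^*\|\to0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to $A^{-1}$ on the Asplund space $X^*$, and take
$N:=\Delta(A^{-1})$.
\end{proof}

\begin{remark}
Let $X$ be a Hilbert space, $A$ maximally monotone and $x^*\in\ran A$. The
proximal point iterates $x_{k+1}:=(\operatorname{Id}+A)^{-1}(x_k+x^*)$ satisfy
$x_k-x_{k+1}\to0$ \cite{Roc}, but they need not converge in norm \cite{Gul}.
Since $x^*+x_k-x_{k+1}\in Ax_{k+1}$, Corollary~\ref{c:wellposed} shows that
they do converge in norm, from every starting point, unless $x^*$ lies in a
$\Gamma$-null set depending only on $A$.
\end{remark}

Our last application concerns Stechkin's theorem \cite{Ste}. It says that in a
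uniformly convex space, the points with no nearest point in a given nonempty
closed set form a meager set. For the usual norm of $\ell_2$ this set is also
$\Gamma$-null, by Theorem~\ref{t:LP} applied to the convex function
$\|\cdot\|^2-d_C^2$. Uniform convexity alone is not enough for this.

\begin{proposition}\label{p:Stechkin}
There are an equivalent uniformly convex norm $\rho$ on $\ell_2$ and a
nonempty closed set $C$ such that the set of points with no $\rho$-nearest
point in $C$ is not $\Gamma$-null.
\end{proposition}

\begin{proof}
Carry out the construction of Theorem~\ref{t:angle} with an orthonormal
sequence $e_i=e_i^*$. Define
\[
\rho(x):=\|x\|+\sup_i\big(|\scal{x}{e_i}|+\|x-\scal{x}{e_i}e_i\|\big).
\]
This is an equivalent norm with $\rho(e_i)=2$. Suppose that
$\rho(x_k)=\rho(y_k)=1$ and $\rho(x_k+y_k)\to2$. Then
$\|x_k\|+\|y_k\|-\|x_k+y_k\|\to0$, so $x_k/\|x_k\|-y_k/\|y_k\|\to0$.
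Normalizing with respect to $\rho$ gives $x_k-y_k\to0$. Hence $\rho$ is
uniformly convex. The triangle inequality also gives
\begin{equation}\label{e:kink}
\rho(\lambda e_i+v)\geq2\lambda+\|v\|-3|\scal{v}{e_i}|
\qquad(\lambda>0,\ v\in\ell_2).
\end{equation}

Let $U:=\frac12U_{\ell_2}$. By Theorem~\ref{t:angle} and
Lemma~\ref{l:basic}(iii), $S\cap U$ is not $\Gamma$-null. So there is $k$ such
that $M:=S_{1/3,k}\cap U$ is not $\Gamma$-null, where $S_{1/3,k}$ is as in
\eqref{e:Sak}. Put
\[
c_i:=z_i+(1+\tfrac1i)e_i,\qquad C:=\{c_i\mid i\geq k,\ z_i\in U\}.
\]
Distinct points of $C$ are at distance at least $\sqrt2-1$, so $C$ is closed.

Let $x\in M$. Along a subsequence we have $z_i\to x$, and then
$\rho(c_i-x)\to2$. So the $\rho$-distance from $x$ to $C$ is at most $2$. On
the other hand, \eqref{e:kink} and $\theta_i(x)\leq1/3$ give
$\rho(c_i-x)\geq2+2/i>2$ for every $i\geq k$. Thus $x$ has no $\rho$-nearest
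point in $C$.
\end{proof}

We have not been able to decide the following two questions.

\begin{problem}
Suppose that $X^*$ is separable and that every angle small subset of $X$ is
$\Gamma$-null. Must every porous subset of $X$ be $\Gamma$-null?
\end{problem}

\begin{problem}
Can the norm in Proposition~\ref{p:Stechkin} be chosen Fr\'echet
differentiable away from the origin?
\end{problem}

\end{document}
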